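\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\newtheorem*{thma}{Theorem A}
\newtheorem*{prb}{Proposition B}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Sc{{\mathcal S}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{A short proof of Shkarin's theorem on supercyclic semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shkarin proved that a supercyclic vector of a jointly continuous
linear semigroup $\{T_t\}_{t\geq 0}$ on a complex topological vector
space is supercyclic for every $T_s$ with $s>0$. We give a short
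proof of this theorem in its full generality. The proof needs no
affine semigroups and assumes no earlier result of linear dynamics.
\end{abstract}

\small \noindent{\bf MSC:} \ \ 47A16, 47D06

\noindent{\bf Keywords:} \ \ Supercyclic vectors, operator
semigroups, dense range, continuous argument \normalsize

\section{Introduction}

Throughout, $X$ is a Hausdorff topological vector space over $\C$.
It need not be locally convex, metrizable or complete. We write
$L(X)$ for the algebra of continuous linear operators on $X$ and $X'$
for the dual of $X$, and we put $\R_+=[0,\infty)$,
$\Z_+=\{0,1,2,\dots\}$, $\N=\Z_+\setminus\{0\}$ and
$\T=\{z\in\C:|z|=1\}$. By a {\it linear semigroup} we mean a family
$\{T_t\}_{t\in\R_+}$ in $L(X)$ with $T_0=I$ and $T_{t+s}=T_tT_s$. It
is {\it strongly continuous} if $T_tx$ depends continuously on $t$
for each $x$, and {\it jointly continuous} if $T_tx$ depends
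continuously on the pair $(t,x)$. On a complete metrizable space the
two properties are equivalent, by the Banach--Steinhaus theorem. A
vector $x$ is {\it supercyclic} for the semigroup if
$$
O(x)=\{cT_tx:c\in\C,\ t\in\R_+\}
$$
is dense in $X$. The set of such vectors is denoted by $\Sc$, and the
semigroup is {\it supercyclic} if $\Sc\neq\varnothing$. Likewise, $x$
is supercyclic for a single operator $T$ if
$\{cT^nx:c\in\C,\ n\in\Z_+\}$ is dense. Omitting the scalars $c$
gives the definition of {\it hypercyclic} vectors.

We are interested in whether an orbit stays dense when time is
restricted to the multiples of a fixed $s>0$. For hypercyclic vectors
the answer is due to Conejero, M\"uller and Peris \cite{cmp}. The
version for general spaces is in \cite[Chapter~3]{bm}.

\begin{thma} A hypercyclic vector of a jointly continuous linear
semigroup $\{T_t\}_{t\in\R_+}$ is hypercyclic for every $T_s$ with
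$s>0$.
\end{thma}

Bayart and Matheron \cite[p.~73]{bm} carried the method over to
supercyclic vectors under a spectral restriction.

\begin{prb} Let $\{T_t\}_{t\in\R_+}$ be a jointly continuous linear
semigroup on $X$ for which all the operators $T_t-\lambda I$, $t>0$,
$\lambda\in\C$, have dense range. Then each $x\in\Sc$ is supercyclic
for every $T_s$ with $s>0$.
\end{prb}

Over $\R$ some restriction is necessary, as Bernal-Gonz\'alez and
Grosse-Erdmann \cite{bg} observed. Shkarin \cite{sh} showed that over
$\C$ none is needed.

\begin{theorem}[Shkarin]\label{main} Let $\{T_t\}_{t\in\R_+}$ be a
supercyclic jointly continuous linear semigroup on a complex
topological vector space $X$, and let $s>0$. Then $T_s$ is
supercyclic, and its set of supercyclic vectors is $\Sc$.
\end{theorem}

The proof in \cite{sh} has two branches. One is Proposition~B. In the
other there is an invariant hyperplane, and the problem is
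transferred to semigroups of affine maps, for which an analogue of
Theorem~A is then developed. That branch uses Theorem~A itself, a
non-linear version of it, and the density of the ranges of linear
combinations of members of a hypercyclic semigroup. The reduction to
the two branches rests on separate arguments in finite and infinite
dimension, the former taken from \cite{sh-mix}.

We replace all of this by one direct argument. It gives the following
statement, from which Theorem~\ref{main} follows in a few lines.

\begin{theorem}\label{circle} Let $x$ be a supercyclic vector of a
strongly continuous linear semigroup $\{T_t\}_{t\in\R_+}$ on $X$, and
let $s>0$. Then $\{(cT_tx,e^{2\pi it/s}):c\in\C,\ t\in\R_+\}$ is
dense in $X\times\T$.
\end{theorem}

The saving comes from two places. First, after a rescaling, all the
vectors $(1-z)x+zT_tx$ with $(t,z)\in\R_+\times\C$ are supercyclic,
whether or not there is an invariant hyperplane. This one family
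suffices, and its parameter set is convex, so the topology reduces to
choosing a continuous argument. Second, the dense range statement
behind this has an elementary proof which works in all dimensions at
once (Lemma~\ref{scalar}).

Other parts of the proof are borrowed. The function constructed in
Section~\ref{s3}, and the plan of contradicting its existence by a
winding argument, come from Le\'on-Saavedra and M\"uller \cite{lm}
and from \cite{cmp}. We follow the abstract treatment in
\cite[Section~2]{sh-uni}, where the idea is traced to Furstenberg.
Theorem~\ref{circle} is a continuous time analogue of
\cite[Corollary~4.2]{sh-uni}. The passage to a quotient in
Section~\ref{s2} is taken from \cite{sh} (see \cite{ww} for single
operators), and affine combinations of points of an orbit are used in
\cite{sh} as well. A general theory of transitive points of
subsemigroups, which as we recall also applies to supercyclic
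semigroups, is due to Matheron \cite{ma}. We cite that paper from
memory and make no detailed comparison with it.

Apart from the basic properties of topological vector spaces, we use
only three textbook facts.
\begin{itemize}\itemsep=-2pt
\item[(F1)] The projection $\pi:X\times\T\to X$ maps closed sets to
closed sets, because $\T$ is compact.
\item[(F2)] A non-empty closed subset of $\T$ which is stable under
multiplication is either $\T$ or $\{\zeta:\zeta^k=1\}$ for some
$k\in\N$.
\item[(F3)] Every continuous map from a convex subset of $\R^n$ to
$\T$ has the form $e^{2\pi ig}$ with $g$ real and continuous.
\end{itemize}

\section{The range of $T_t-\lambda I$}\label{s2}

In Sections~\ref{s2} and~\ref{s3}, $\{T_t\}_{t\in\R_+}$ is a
supercyclic strongly continuous linear semigroup on $X$ and $x\in\Sc$.

\begin{proposition}\label{range} There is $w\in\C$ such that
$T_t-\lambda I$ has dense range whenever $t\in\R_+$ and
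$\lambda\neq e^{wt}$.
\end{proposition}

We first treat the extreme case, in which one of these operators is
zero. The conclusion is contained in \cite[Lemmas~2.3 and~2.4]{sh},
with a different proof.

\begin{lemma}\label{scalar} If $X\neq\{0\}$ and $T_\tau=\lambda I$
for some $\tau>0$ and $\lambda\in\C$, then $\dim X=1$.
\end{lemma}

\begin{proof} We claim that $X=O(x)$. Let $y\in X$. As $T_\tau$ is
scalar, $y$ is the limit of a net $c_\alpha T_{t_\alpha}x$ with
$t_\alpha\in[0,\tau]$. Passing to a subnet, we may assume that
$t_\alpha\to t$ and $c_\alpha\to c\in\C\cup\{\infty\}$. If $c$ is
finite, then $y=cT_tx$. If $c=\infty$, then
$T_tx=\lim c_\alpha^{-1}(c_\alpha T_{t_\alpha}x)=0$. In that case
$T_\epsilon y=\lim c_\alpha T_{t_\alpha+\epsilon}x=0$ for every
$\epsilon>0$, and so $y=0$. The claim follows.

Let $n\in\N$ and suppose that $R=T_{\tau/n}$ is not scalar. Given
$\mu\in\C$, the claim provides $c$ and $t$ with $(R-\mu I)x=cT_tx$.
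The operators $R-\mu I$ and $cT_t$ commute with the semigroup, so they
agree on $O(x)=X$. Since $R$ is not scalar, $c\neq0$ and $t>0$. Now
either all the $T_t$ with $t>0$ are injective or none is, because
$T_b$ is a factor of $T_a^m$ when $ma\geq b$. Hence either every
$\mu\in\C$ is an eigenvalue of $R$ or none is. But $R^n=\lambda I$,
and factoring $z^n-\lambda$ shows that $R$ has at least one and at
most $n$ eigenvalues.

This contradiction shows that $T_t$ is scalar whenever $t/\tau$ is
rational. The line $\C x$ is closed, so by continuity it contains
every $T_tx$. Thus $X=O(x)=\C x$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{range}$] Call $w\in\C$ an
{\it exponent} if there is a non-zero $f\in X'$ with
$f\circ T_t=e^{wt}f$ for all $t\in\R_+$. Suppose that $\tau>0$ and
$Y=\overline{(T_\tau-\lambda I)(X)}\neq X$. The subspace $Y$ is
invariant under the semigroup. The induced semigroup on $X/Y$ is
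strongly continuous and supercyclic, and it equals $\lambda I$ at time
$\tau$. By Lemma~\ref{scalar}, $X/Y$ is isomorphic to $\C$, so the
induced semigroup is multiplication by $e^{wt}$ for some $w\in\C$.
Thus $\lambda=e^{w\tau}$, and the quotient map shows that $w$ is an
exponent.

The case $t=0$ being trivial, it remains to see that there is at most
one exponent. (If there is none, any $w$ will do.) Let $w_1,w_2$ be
exponents with functionals $f_1,f_2$ and with
$\operatorname{Re}w_1\leq\operatorname{Re}w_2$. The inequality
$$
|f_2(x)|\,|f_1(y)|\leq|f_1(x)|\,|f_2(y)|
$$
holds for $y\in O(x)$, and hence for all $y\in X$. Also $f_2(x)\neq0$,
since $f_2$ cannot vanish on $O(x)$. Therefore
$\ker f_2\subseteq\ker f_1$. So $f_1$ is a multiple of $f_2$, and
$w_1=w_2$.
\end{proof}

If $A\in L(X)$ commutes with the semigroup, then $O(Ax)=A(O(x))$.
Consequently,
\begin{equation}\label{comm}
\text{$Ax\in\Sc$ if $A$ commutes with the semigroup and has dense
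range.}
\end{equation}
In particular, Proposition~\ref{range} with $\lambda=0$ gives
$T_tx\in\Sc$ for all $t\in\R_+$.

\section{A dichotomy for orbits in $X\times\T$}\label{s3}

For $u\in X$, let $\Gamma(u)$ be the closure in $X\times\T$ of
$\{(cT_tu,e^{2\pi it}):c\in\C,\ t\in\R_+\}$.

\begin{lemma}\label{phase} Either $\Gamma(x)=X\times\T$, or there are
$k\in\N$ and a continuous map $h:\Sc\to\T$ such that
\begin{equation}\label{h}
h(cy)=h(y)\quad\text{and}\quad h(T_tx)=e^{2\pi ikt}\qquad
(y\in\Sc,\ c\in\C\setminus\{0\},\ t\in\R_+).
\end{equation}
\end{lemma}

\begin{proof} Put $F(u,v)=\{\zeta\in\T:(v,\zeta)\in\Gamma(u)\}$. If
$u\in\Sc$, then $\pi(\Gamma(u))$ is dense, and it is closed by (F1).
So $F(u,v)\neq\varnothing$ for all $u\in\Sc$ and $v\in X$. Next,
$\Gamma(u)$ is invariant under each map
$(v,\zeta)\mapsto(cT_tv,\zeta e^{2\pi it})$. Taking the closure of the
set of all these images of a point $(v,\zeta)\in\Gamma(u)$, we get
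\begin{equation}\label{mult}
F(u,v)F(v,y)\subseteq F(u,y)\qquad(u,v,y\in X).
\end{equation}
Thus (F2) applies to $F(x,x)$. If $F(x,x)=\T$, then (\ref{mult}) gives
$F(x,y)=\T$ for every $y$, which is the first alternative.

Otherwise $F(x,x)=\{\zeta:\zeta^k=1\}$ for some $k\in\N$. Given
$y\in\Sc$, choose $\eta\in F(y,x)$. By (\ref{mult}), every
$\zeta\in F(x,y)$ satisfies $(\zeta\eta)^k=1$. So we may define
$h(y)=\zeta^k$, where $\zeta$ is any element of $F(x,y)$. Then
(\ref{h}) holds, because $F(x,y)\subseteq F(x,cy)$ and
$e^{2\pi it}\in F(x,T_tx)$. Finally, if $E\subseteq\T$ is closed, then
$$
h^{-1}(E)=\Sc\cap\pi\bigl(\{(y,\zeta)\in\Gamma(x):\zeta^k\in E\}\bigr)
$$
is closed in $\Sc$ by (F1). Hence $h$ is continuous.
\end{proof}

\section{Proofs of Theorems~\ref{circle} and~\ref{main}}

\begin{proof}[Proof of Theorem~$\ref{circle}$] Replacing $T_t$ by
$T_{st}$, we may assume that $s=1$. Replacing $T_t$ by $e^{-wt}T_t$
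changes neither $\Sc$ nor $\Gamma(x)$, so we may also assume that
$w=0$ in Proposition~\ref{range}. Then $(1-z)I+zT_t$ has dense range
for every $z\in\C$: it is either $I$ or a non-zero multiple of
$T_t-\lambda I$ with $\lambda=1-1/z\neq1$. By (\ref{comm}),
$$
u(t,z)=(1-z)x+zT_tx
$$
defines a continuous map $u:\R_+\times\C\to\Sc$.

Suppose that $\Gamma(x)\neq X\times\T$, and take $h$ and $k$ from
Lemma~\ref{phase}. Since $h(x)=1$, (F3) provides a continuous
$g:\R_+\times\C\to\R$ with $h\circ u=e^{2\pi ig}$ and $g(0,0)=0$. On
the connected set $\{(t,z):tz=0\}$ we have $u=x$, so there $g$ is
integer valued and hence zero. By (\ref{h}), $g(t,1)-kt$ is also
integer valued, and it vanishes at $t=0$. Therefore
\begin{equation}\label{ends}
g(t,0)=0\quad\text{and}\quad g(t,1)=kt\qquad(t\in\R_+).
\end{equation}

Choose a balanced open neighborhood $W$ of $0$ such that $h\neq-1$ on
$\Sc\cap(x+W)$. Since $T_1x\in\Sc$, there are $\tau\geq1$ and $c\in\C$
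with $cT_\tau x\in x+W$. Perturbing $c$, we may assume that
$c\notin\R$. Then $d(r)=1-r+rc$ does not vanish for $r\in[0,1]$, and
$z(r)=rc/d(r)$ is a path from $0$ to $1$ in $\C$. Along this path
$$
d(r)\,u(\tau,z(r))=x+r(cT_\tau x-x)\in x+W.
$$
As $h$ is invariant under non-zero scalars, $h(u(\tau,z(r)))\neq-1$.
So the continuous function $r\mapsto g(\tau,z(r))$ omits the value
$1/2$. By (\ref{ends}), however, it runs from $0$ to $k\tau\geq1$.
This contradicts the intermediate value theorem.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$] A supercyclic vector of
$T_s$ obviously belongs to $\Sc$. Conversely, let $x\in\Sc$ and let
$U\subseteq X$ be open and non-empty. Joint continuity gives a
non-empty open set $V$ and $\delta>0$ such that $T_r(V)\subseteq U$
for $0<r<\delta$. The set $\{e^{-2\pi ir/s}:0<r<\delta\}$ is open in
$\T$. By Theorem~\ref{circle}, there are $c\in\C$, $t\in\R_+$ and
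$r\in(0,\delta)$ such that $cT_tx\in V$ and $t+r=ns$ for some
$n\in\N$. Then $cT_s^nx=T_r(cT_tx)\in U$. Hence $x$ is supercyclic for
$T_s$.
\end{proof}

\section{Remarks}

The result on affine semigroups, which is a step towards
Theorem~\ref{main} in \cite{sh}, can now be read off from it when the
scalars are complex.

\begin{remark}\label{affine} Let $A_ty=S_ty+b_t$, with $S_t\in L(X)$
and $b_t\in X$, be a jointly continuous semigroup of affine maps on
$X$. Reversing the construction in \cite[Section~3]{sh}, define a
jointly continuous linear semigroup on $\C\times X$ by
$T_t(z,y)=(z,S_ty+zb_t)$. Then $cT_t(1,y)=(c,cA_ty)$, and
$(z,y)\mapsto(z,y/z)$ is a homeomorphism of
$(\C\setminus\{0\})\times X$. So for any $E\subseteq\R_+$, the set
$\{cT_t(1,y):c\in\C,\ t\in E\}$ is dense in $\C\times X$ exactly when
$\{A_ty:t\in E\}$ is dense in $X$. Taking $E=\R_+$ and $E=s\Z_+$ with
$s>0$, we see from Theorem~\ref{main} that a point with dense orbit
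under $\{A_t\}_{t\in\R_+}$ has dense orbit under $A_s$. This is the
complex case of \cite[Theorem~1.3]{sh} and, for $b_t=0$, of Theorem~A.
\end{remark}

We close by locating the use of the two hypotheses of
Theorem~\ref{main}.

\begin{remark} Complex scalars are used to find an eigenvalue in
Lemma~\ref{scalar} and to keep $d(r)$ away from zero. Over $\R$, the
rotations of $\R^2$ through the angles $t$ form a supercyclic
semigroup with $T_\pi=-I$, so both that lemma and Theorem~\ref{main}
fail. Joint continuity is used only in passing from
Theorem~\ref{circle} to Theorem~\ref{main}. It cannot be weakened to
strong continuity there, as one sees by applying the construction of
Remark~\ref{affine} to \cite[Example~6.4]{sh}.
\end{remark}

\end{document}
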